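\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\dseq}{\mathrm{d}}
\newcommand{\connd}{\mathcal{C}_{\mathrm{d}}}
\newcommand{\st}{\preceq_{\mathrm{st}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cyc}{Cyc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp diameter bounds for random connected graphs with given degrees}
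\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a uniformly random connected simple graph with a given degree sequence of length $n$, in which $k=\eps n\ge1$ entries differ from $2$. Addario-Berry and Crudele proved that $\E[\diam(\bG)]=O(\sqrt{n/\eps}+\log(n)/\eps)$. We show that, for every degree sequence, $\diam(\bG)$ has sub-Gaussian tails on the scale $\sqrt{n/\eps}$. We then find the optimal constant and an extremal degree sequence. For large $k$, the expected diameter is at most that of a random sub-binary tree with the same $n$ and $k$ (up to a parity correction), and hence at most $\frac43\sqrt{2\pi n/\eps}$. The only sequences for which we do not prove this are those that have both bounded positive surplus and maximum degree of order exactly $\sqrt k$. The main new input is that the Brownian graph of any fixed surplus can be obtained by identifying points of the Brownian continuum random tree, with no change of measure.
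\end{abstract}

\keywords{Random graphs, random trees, diameter, stochastic domination, continuum random tree}
\subjclass[2020]{05C80, 60C05}
\maketitle
\tableofcontents

\section{Introduction}

For a sequence $\dseq=(d_1,\dots,d_n)$ of positive integers, let $\connd$ be the set of connected simple graphs on $[n]$ in which each vertex $v$ has degree $d_v$. The notation $\bG\in_u\connd$ means that $\connd$ is nonempty and $\bG$ is a uniform sample from it. Three parameters of $\dseq$ will matter:
\[
k=|\{v:d_v\ne2\}|,\qquad \Delta=\max_v d_v,\qquad s=1-n+\tfrac12\sum_v d_v .
\]
We call $s$ the \emph{surplus}. We always assume that $k\ge1$, which excludes only cycles.

The main theorem of Addario-Berry and Crudele \cite[Theorem 1.1]{AC} states that, with $\eps=k/n$,
\[
\E[\diam(\bG)]\le C\bigl(\sqrt{n/\eps}+\log(n)/\eps\bigr)
\]
for an unspecified absolute constant $C$. They note that random trees of maximum degree three have diameter of order $\sqrt{n/\eps}=n/\sqrt k$. Our first result says that these trees are exactly extremal.

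For $k=2$ or $4\le k\le n$, let $\bT_{n,k}$ be a uniformly random tree on $[n]$ with $n-k$ vertices of degree two, in which all other non-leaves have degree three, except for one vertex of degree four when $k$ is odd. Set
\[
\kappa=\tfrac43\sqrt{2\pi}=3.342\ldots
\]

\begin{thm}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. Let $\dseq$ be a degree sequence with $k\ge1/\delta$ which satisfies at least one of
\[
\Delta\le\delta\sqrt k,\qquad \Delta\ge\sqrt k/\delta,\qquad s=0,\qquad s\ge1/\delta,
\]
and let $\bG\in_u\connd$. Then
\[
\E[\diam(\bG)]\le\E[\diam(\bT_{n,k})]\le\frac{\kappa n}{\sqrt k}.
\]
If $s\ge1$, then moreover $\E[\diam(\bG)]\le(1-\delta)\E[\diam(\bT_{n,k})]$.
\end{thm}

Our second result needs no hypothesis. It removes the logarithmic term from the bound of \cite{AC}, as anticipated there, and replaces the bound on the mean by a tail bound.

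\begin{thm}\label{thm:tail}
There is an absolute constant $c>0$ such that, for every degree sequence $\dseq$ and all $x\ge0$, if $\bG\in_u\connd$ then
\[
\p{\diam(\bG)\ge xn/\sqrt k}\le2e^{-cx^2}.
\]
\end{thm}

For trees, the comparison in Theorem~\ref{thm:main} holds in distribution and at every size. The next theorem also shows that $\kappa$ cannot be lowered, whatever the ratio $k/n$.

\begin{thm}\label{thm:trees}
Suppose that $s=0$, and let $\bT\in_u\connd$.
\begin{enumerate}
\item[(a)] $\diam(\bT)\st\diam(\bT_{n,k})$.
\item[(b)] If $\bT'$ is a uniformly random tree of maximum degree at most three, with as many leaves and as many degree two vertices as $\bT$, then $\diam(\bT)\st\diam(\bT')$.
\item[(c)] $\E[\diam(\bT_{n,k})]\le\kappa n/\sqrt k$, and the ratio of the two sides tends to $1$ as $k\to\infty$, uniformly in $n$.
\end{enumerate}
\end{thm}

The main difficulty in Theorem~\ref{thm:main} comes from graphs of small positive surplus, whose diameter can have the same order as that of $\bT_{n,k}$. We treat them by a coupling of scaling limits. Let $\cT$ be the Brownian continuum random tree coded by twice a standard excursion, so that $\E[\diam(\cT)]=\kappa$ \cite{Sz,A2}. The \emph{Brownian graph of surplus $s$} is the corresponding limit for connected graphs of surplus $s$ \cite{ABG1,ABG2}. We specify it by its finite-dimensional marginals in Section~\ref{sec:glue}.

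\begin{thm}\label{thm:glue}
For every $s\ge1$, one can randomly choose $s$ pairs of points of $\cT$ so that the space $\cT_s$ obtained by identifying each pair is a Brownian graph of surplus $s$. In particular $\diam(\cT_s)\le\diam(\cT)$. Moreover, $\E[\diam(\cT_s)]<\kappa$.
\end{thm}

\subsection{A counterexample and a conjecture}

Conjecture 2 of \cite{AC} predicts that, among sequences with given surplus and given numbers of ones and twos, those of maximum degree at most three give the stochastically largest diameter. Theorem~\ref{thm:trees}(b) proves this for $s=0$. For $s=2$ it is false. Indeed, a connected graph with one vertex of degree four and seven of degree two consists of two cycles of total length $9$ sharing a vertex, so it has diameter $4$. With two vertices of degree three and seven of degree two, one possible graph consists of three paths of lengths $3,3,4$ with common endpoints, and this graph has diameter $3$.

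Theorem~\ref{thm:main} falls short of the following statement.

\begin{conj}
For every degree sequence $\dseq$, if $\bG\in_u\connd$ then $\E[\diam(\bG)]\le\kappa n/\sqrt k$.
\end{conj}

The open cases have $1\le s=O(1)$ and either $k=O(1)$ or $\Delta=\Theta(\sqrt k)$. For these we prove only the bound $O(n/\sqrt k)$ given by Theorem~\ref{thm:tail}. When $\Delta=\Theta(\sqrt k)$, the scaling limit can have branch points of degree greater than three, and the counting argument behind Theorem~\ref{thm:glue} does not apply.

\subsection{Related work}

Addario-Berry and Donderwinkel \cite{AD} proved sub-Gaussian tail bounds for the height of random trees with given degrees, and showed that sub-binary trees have stochastically maximal height. Parts (a) and (b) of Theorem~\ref{thm:trees} are analogues for the diameter. More recently, Addario-Berry, Reed and Yap \cite{ARY} bounded diameters and mixing times in the model without the connectivity constraint, for sequences which have a giant component.

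Scaling limits of connected graphs with given degrees and fixed surplus were obtained by Bhamidi and Sen \cite{BS} and, for multigraphs with general degrees, by Blanc-Renaudie \cite{BR}. Lemma~\ref{lem:limit} is a finite-dimensional result of this kind, for which we give a direct proof. The depth-first and breadth-first constructions of Brownian graphs \cite{ABG2,MS} identify points in a \emph{biased} version of $\cT$, so they give no direct comparison with $\cT$ itself. The closest precedent for Theorem~\ref{thm:glue} that we know is Chapuy's construction of unicellular maps by gluing triples of vertices in a uniform tree \cite{Ch}, which produces a different law.

The simple kernel, the suppression of degree two vertices and Lemma~\ref{lem:sub} are adapted from \cite{AC}. The encoding in Section~\ref{sec:kernel} is a version of the composition-biased trees used there. Path switching comes from \cite{JPRR}.

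\subsection{Notation}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $\st$ for stochastic order. We write $\|\cdot\|_p$ for the $L^p$ norm, where $p$ is always a positive integer, and $(x)_j$ and $x^{(j)}$ for falling and rising factorials. A graph $G$ has $v(G)$ vertices and $e(G)$ edges. Parts of compositions may be zero.

A \emph{word} is an ordering of a finite multiset of letters, some of which may be declared \emph{old}. A position is a \emph{repeat} if its letter is old or occurs earlier. For a word of length $M$, let $R_j$ be the number of repeats among the first $j$ positions. Let $\tau_r$ be the position of the $r$th repeat, or $M+1$ if there is none.

A uniformly random word can be generated by giving each copy of each letter an independent uniform \emph{time} in $[0,1]$, and sorting. The word is independent of the sorted times. Suppose there are $c_0$ copies of old letters and $c_v$ copies of each other letter $v$. The time $U$ of the first repeat then satisfies
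\begin{equation}\label{eq:surv}
\p{U>u}=(1-u)^{c_0}\prod_v(1-u)^{c_v-1}\bigl(1+(c_v-1)u\bigr),\qquad 0\le u<1.
\end{equation}

\subsection{Proof outline}

In Section~\ref{sec:trees} we encode a tree by a word in such a way that the diameter is a monotone function of the pattern of repeats. Comparing trees then reduces to coupling words.

In Section~\ref{sec:glue} we prove Theorem~\ref{thm:glue} by creating one cycle at a time. Each natural way of gluing a leaf to another point biases the law of the result. We combine several such moves so that the bias depends only on the total length of the union of the cycles. We then solve backwards from surplus $s$, where we want no bias, to surplus $0$, where a bias of this form is constant.

Sections~\ref{sec:kernel} and~\ref{sec:switch} contain estimates valid for all degree sequences. In Section~\ref{sec:combine} they yield Theorem~\ref{thm:tail}, and show that the diameter is much smaller than $n/\sqrt k$ if $s$ is large, or if $k$ and $\Delta/\sqrt k$ are both large. They also provide the tightness needed to apply Theorem~\ref{thm:glue} when $s$ is bounded and $\Delta/\sqrt k$ is small.

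\section{Stochastic domination for trees}\label{sec:trees}

We use the queue-based variant of the Pr\"ufer code due to Deo and Micikevi\v{c}ius \cite{DM}. Write $D_j=j-R_j$.

\begin{lem}\label{lem:code}
\textup{(a)} If $s=0$, then $\connd$ is in bijection with the words having $d_v-1$ copies of each $v\in[n]$ and no old letters. Define $\phi(-1)=0$, $\phi(0)=1$ and $\phi(j)=2+\phi(D_j-2)$ for $j\ge1$. The tree $T$ corresponding to a word satisfies
\begin{equation}\label{eq:treecode}
\diam(T)=\phi(n-2)\le\sum_{j=0}^{n-2}\frac2{2+R_j}.
\end{equation}

\textup{(b)} Let $C$ be a connected simple graph of surplus $s$ on a subset of $[n]$, with $\deg_C(v)\le d_v$ for all its vertices. Consider words having $d_v-\deg_C(v)$ old copies of each $v\in V(C)$ and $d_v-1$ copies of each $v\notin V(C)$. The graphs in $\connd$ formed by attaching trees to $C$ are in bijection with those words that are empty or begin with an old letter. In the graph corresponding to a word, every vertex is within distance $\sum_{j=1}^{n-v(C)}1/R_j$ of $C$.
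\end{lem}

\begin{proof}
Put the leaves in a queue in increasing order; in (b), vertices of $C$ never enter the queue. Repeatedly delete the first vertex of the queue and record its neighbour, appending that neighbour to the queue if it has become a leaf. Stop when two vertices remain in (a), and when $C$ remains in (b). The word is the record read backwards.

A vertex that is allowed to join the queue does so exactly when it is recorded for the last time, so the procedure can be replayed from the word alone. When $j$ letters remain, the queue has length $2+R_j$ in (a) and $R_j$ in (b). Hence the replay never stalls for the stated words. It attaches each deleted vertex to an undeleted one, and in (a) we finally join the last two vertices. This inverts the encoding.

The deletions occur in rounds, each of which removes all current leaves. In (a), a round starting with $j\ge1$ letters passes from a tree on $j+2$ vertices to its $D_j$ non-leaves, and lowers the diameter by two. This gives the equality in \eqref{eq:treecode}. The round accounts for the $2+R_j$ indices $i\in[D_j-1,j]$, each of which has $R_i\le R_j$, so these indices contribute at least $2$ to the sum. If the recursion ends at $0$, then that index contributes $1$. In (b), the greatest distance to $C$ is the number of rounds, and each round similarly contributes at least $1$ to the sum.
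\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}, apart from the limit in \textup{(c)}]
Suppose that a word $W'$ is at least as long as a word $W$, and that $D_j\le D'_j$ for all positions $j$ of $W$. Since $D'$ is nondecreasing, induction gives $\phi(j)\le\phi'(j')$ whenever $j\le j'$. It therefore suffices to couple the two random words in this way.

(a) Replace a letter of multiplicity $c\ge4$ by two letters of multiplicities $c-2$ and $2$. Merging these letters recovers a uniform word of the original type and does not increase any $D_j$, so this replacement stochastically increases the diameter.

The same holds for replacing multiplicities $(3,3)$ by $(2,2,2)$. To see this, condition on the positions of all other letters. Among the six remaining positions, the second distinct letter first appears at rank $2,3,4$ with probabilities $\frac35,\frac3{10},\frac1{10}$ before the replacement. It appears at rank $2,3$ with probabilities $\frac45,\frac15$ after it. We can thus couple it to appear no later after the replacement. These two operations preserve $n$ and $k$, and repeating them leads to $\bT_{n,k}$.

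(b) We replace one multiplicity $c\ge3$ by $(c-1,2)$. This preserves the numbers of leaves and of degree two vertices, and repeating it leads to $\bT'$. In the new word $W'$, call the $c+1$ positions of these two letters special. Let $J\ge2$ be the first rank, among the special positions, by which both letters have appeared. For $2\le j\le c+1$,
\[
\p{J>j}=\frac{\binom{c+1-j}2+\mathbf 1_{[j=2]}}{\binom{c+1}2}\le\frac{c+1-j}{c+1}.
\]
So we can couple $J$ with a uniform $I\in[c+1]$, independently of the placement of the other letters, in such a way that $J\le\max(I,2)$. Deleting the $I$th special position and merging the two letters gives a uniform word $W$ of the original type.

For $j$ before the deleted position, clearly $D_j\le D'_j$. For any other $j$, the first $j+1$ positions of $W'$ either contain both special letters, or contain no special position except the deleted one. In both cases $D_j\le D'_{j+1}-1\le D'_j$.

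(c) The inequality is trivial for $k\le9$, so assume that $q=\lfloor k/2\rfloor-1\ge4$. The word of $\bT_{n,k}$ contains $q$ disjoint pairs of equal letters. Hence the number $R(u)$ of repeats by time $u$ dominates a $\mathrm{Binomial}(q,u^2)$ variable, and $\E[z^{R(u)}]\le e^{-(1-z)qu^2}$ for $z\in[0,1]$. Put $h(x)=\int_0^12ze^{-(1-z)x}\,dz$. The number of letters appearing before an independent uniform time is uniform on $\{0,\dots,n-2\}$, so \eqref{eq:treecode} gives
\[
\E[\diam(\bT_{n,k})]\le n\int_0^1\E\Bigl[\frac2{2+R(u)}\Bigr]du\le n\int_0^1h(qu^2)\,du .
\]
Now $\int_0^\infty h(qu^2)\,du=\kappa/\sqrt{2q}$. Also $h(x)=\E[2/(2+\mathrm{Poisson}(x))]\ge2/(2+x)$, so the integral over $[1,\infty)$ is at least $2/(2+q)$. Finally, since $k\le2q+3$ and $q\ge4$,
\[
\frac\kappa{\sqrt{2q}}-\frac\kappa{\sqrt k}\le\frac{3\kappa}{2(2q)^{3/2}}=\frac{\sqrt\pi}{q^{3/2}}\le\frac2{2+q}.\qedhere
\]
\end{proof}

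\section{Gluing the continuum random tree}\label{sec:glue}

For $s\ge0$ and $N\ge2$, an \emph{$(s,N)$-shape} is a connected multigraph $K$ of surplus $s$ with $N$ labelled leaves, all of whose other vertices are unlabelled and have degree three. Automorphisms act on half-edges and fix the leaves. Assigning lengths $\ell=(\ell_e)$ to the edges gives a metric graph of total length $|\ell|$. Define a finite measure on such metric graphs by
\[
\sM_{s,N}=\sum_K\frac1{|\Aut K|}\,|\ell|e^{-|\ell|^2/2}\,d\ell ,
\]
and let $\Gamma_{s,N}$ have law proportional to $\sM_{s,N}$.

Aldous \cite{A3} showed that the subtree of $\cT$ spanned by $N$ independent samples from the mass measure has law $\sM_{0,N}$. Likewise, the defining property of the Brownian graph of surplus $s$ is that, for every $N\ge2$, the smallest connected subspace containing its cycles and $N$ independent samples is distributed as $\Gamma_{s,N}$; compare \cite{ABG1}.

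We need three identities.
\begin{enumerate}
\item[(I1)] Deleting the last leaf together with its edge maps $\sM_{s,N+1}$ to $\sM_{s,N}$.
\item[(I2)] Under $\sM_{s,N}$, mark an oriented point of a non-bridge edge, according to length measure for each orientation. Cutting there creates two ordered leaves $y,x$, and gives the measure $\sM_{s-1,N+2}$.
\item[(I3)] Under $\sM_{s,N}$, mark a non-bridge half-edge according to counting measure. Detaching it from its vertex $z$ creates a leaf $y$ and makes $z$ an interior point of an edge. This gives the measure $\sM_{s-1,N+1}$ with a point $z$ marked according to length measure.
\end{enumerate}
Identity (I1) holds because $\lambda\int_0^\infty(\lambda+b)e^{-(\lambda+b)^2/2}\,db=\lambda e^{-\lambda^2/2}$. The operations in (I2) and (I3) are inverted by gluing. They preserve the total length, Lebesgue measure on the lengths, and the automorphism group of the marked shape, so the weights agree by the orbit-stabilizer theorem.

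\subsection{Creating one cycle}

For a metric graph $\Gamma$, let $\Cyc(\Gamma)$ be the union of its cycles, and let $B=B(\Gamma)$ be the length of $\Cyc(\Gamma)$. The components of $\Cyc(\Gamma)$ are called \emph{blocks}. For points $y,z$, let $[y,z]$ be the set of interior points of bridges that separate $y$ from $z$.

Call a pair of positive, nonincreasing, continuously differentiable functions $f,g$ on $[0,\infty)$ \emph{balanced} if
\begin{equation}\label{eq:bal}
f'(b)+bg'(b)+3g(b)=0\qquad\text{for all }b\ge0.
\end{equation}
Such a pair defines the following \emph{gluing rule} on graphs $\Gamma$ with two distinguished leaves $y,x$. Let $\beta(z)$ be $B(\Gamma)$ plus the length of $[y,z]$; this is the value of $B$ after $y$ is glued to $z$. Consider the measure on $\Gamma$ given by
\begin{equation}\label{eq:rule}
f(\beta(x))\,\delta_x+\mathbf 1_{[y,x]}(z)\,|f'(\beta(z))|\,dz
+\int_{\Cyc(\Gamma)}\Bigl(g(\beta(u))\,\delta_u+\mathbf 1_{[y,u]}(z)\,|g'(\beta(z))|\,dz\Bigr)du .
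\end{equation}
By the fundamental theorem of calculus, its total mass is $\Phi(B(\Gamma))$, where
\[
\Phi(b)=f(b)+bg(b).
\]
Sample a point from the normalized measure and glue $y$ to it. If this point is not $x$, then delete $x$ and its edge.

\begin{lem}\label{lem:one}
For a balanced pair and $s\ge1$, the gluing rule maps the measure $\Phi(B)\,\sM_{s-1,N+2}$ to $F(B)\,\sM_{s,N}$, where
\begin{equation}\label{eq:F}
F(b)=2bf(b)+6sg(b)+2bg'(b).
\end{equation}
\end{lem}

\begin{proof}
The factor $\Phi(B)$ cancels the normalization, so we may add the contributions of the four terms of \eqref{eq:rule}. Below, $B$ and the number $\nu$ of blocks refer to the glued graph. By (I2), the first term contributes density $2Bf(B)$.

For the other terms we apply (I3) before $x$ is deleted, and sum over the non-bridge half-edges of the glued graph. A vertex $z$ in a block has either three or two such half-edges.

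If $z$ has three, then it is not a cut point, because each component of its complement would need at least two of these half-edges. After one half-edge is detached, $z$ therefore still lies on a cycle, and only the third term of \eqref{eq:rule} applies. A block of surplus $r$ has $2r-2$ such vertices, so they contribute $3(2s-2\nu)g(B)$ in total.

If $z$ has two, then its third half-edge belongs to a bridge. After either non-bridge half-edge is detached, $z$ lies on a bridge, and it separates $y$ from exactly the points beyond its third half-edge. Each point outside a given block lies beyond exactly one such vertex of that block. Applying this to $x$, the second term contributes $2\nu|f'(B)|$. Applying it to the points $u$ of the other blocks, the fourth term contributes
\[
2|g'(B)|\sum_{\text{blocks }X}\bigl(B-\operatorname{length}(X)\bigr)=2(\nu-1)B|g'(B)|.
\]

None of these densities depends on $x$, so by (I1) they are unchanged when $x$ is deleted. The four contributions add up to $F(B)-2\nu\bigl(f'(B)+Bg'(B)+3g(B)\bigr)=F(B)$.
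\end{proof}

\subsection{Choosing the weights}

Let $\xi$ have density proportional to $x^2e^{-x^2/2}$ on $(0,\infty)$. For $v\in[0,1)$, put $\psi_v(b)=\E[e^{-b\sqrt v\,\xi}]$. Let $\cK$ be the set of functions $\int\psi_v\,\pi(dv)$, where $\pi$ is a finite nonzero measure on $[0,1)$. Note that $\cK$ contains the constant function $\psi_0=1$.

\begin{lem}\label{lem:solve}
For every $s\ge1$ and $F\in\cK$, there is a balanced pair which satisfies \eqref{eq:F} and has $\Phi\in\cK$.
\end{lem}

\begin{proof}
Fix $v\in(0,1)$. Let $\rho_v(x)\propto x^2e^{-x^2/(2v)}$ be the density of $\sqrt v\,\xi$, and put $m_i(b)=\int_0^\infty x^ie^{-bx}\rho_v(x)\,dx$. Integration by parts gives
\begin{equation}\label{eq:ibp}
2m_{-1}=bm_0+m_1/v,\qquad 3m_0=bm_1+m_2/v .
\end{equation}
Take $g_v=m_0=\psi_v$ and $f_v=m_1/v$. Since $m_i'=-m_{i+1}$, the second identity says that this pair is balanced. The first says that $\Phi_v=2m_{-1}$. As
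\[
\frac1x=\frac1{\sqrt{2\pi}}\int_0^\infty a^{-1/2}e^{-ax^2/2}\,da,
\]
the function $\rho_v(x)/x$ is a positive mixture of densities $\rho_w$ with $w<v$. So $\Phi_v\in\cK$, and its mixing measure has mass $\Phi_v(0)\lesssim v^{-1/2}$.

Since $\partial_v\psi_v=-bm_1/(2v)$, the function \eqref{eq:F} for this pair is $F_v=6s\psi_v-4(1-v)\partial_v\psi_v$. Equivalently, $(1-v)^{3s/2-1}F_v=-4\,\partial_v\bigl((1-v)^{3s/2}\psi_v\bigr)$. Hence, for $u\in[0,1)$,
\[
\psi_u=\int F_v\,Q_u(dv),\qquad\text{where}\qquad Q_u(dv)=\frac{(1-v)^{3s/2-1}}{4(1-u)^{3s/2}}\,\mathbf 1_{[u<v<1]}\,dv .
\]
The measure $6sQ_u$ is the law of $u+(1-u)V\ge V$, where $V$ is $\mathrm{Beta}(1,3s/2)$. So $\int v^{-1/2}Q_u(dv)$ is bounded uniformly in $u$.

Given $F=\int\psi_u\,\pi(du)$, obtain $(f,g)$ by integrating $(f_v,g_v)$ against $\int Q_u\,\pi(du)$. The functions $f_v$, $g_v$ and their derivatives are $O(v^{-1/2})$ uniformly in $b$, so the integrals converge and can be differentiated. All the required properties follow by linearity.
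\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
Set $F_s=1$. For $i=s,s-1,\dots,1$, apply Lemma~\ref{lem:solve} to $F_i$ with surplus $i$, and let $F_{i-1}$ be the resulting function $\Phi$. By Lemma~\ref{lem:one}, the $s$ gluing rules, applied in increasing order of $i$, map $F_0(B)\,\sM_{0,N+2s}$ to $\sM_{s,N}$. On trees $B=0$, so they map $\Gamma_{0,N+2s}$ to $\Gamma_{s,N}$.

Sample points $y_1,x_1,\dots,y_s,x_s$ of $\cT$, followed by an infinite sequence of further points. Use $y_i,x_i$ in the $i$th gluing. The measures \eqref{eq:rule} are supported on, and determined by, the image of the subtree spanned by the first $2s$ points. The same choices therefore work for all $N$, and they define a quotient $\cT_s$ of $\cT$ with the required marginals. The rest of $\cT_s$ is attached to $\Gamma_{s,N}$ in pendant trees, so in this coupling
\begin{equation}\label{eq:marg}
\diam(\Gamma_{s,N})\le\diam(\cT_s)\le\diam(\cT).
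\end{equation}

Almost surely $\cT$ is compact, its mass measure has full support, and its diameter $D$ is attained by a unique pair of points \cite{DW}. With positive probability, $y_1$ and $x_1$ lie within $D/8$ of the two points of this pair, respectively, and are glued to each other. On this event every pair of points is at distance less than $D$ in $\cT_s$. By compactness, $\diam(\cT_s)<D$. Thus $\E[\diam(\cT_s)]<\kappa$.
\end{proof}

\section{The simple kernel and the attached forest}\label{sec:kernel}

Fix $\dseq$ and a nonempty set $A\subset[n]$ such that $t=s+|A|-1\ge1$. The \emph{core} $C(G)$ of $G\in\connd$ is obtained by repeatedly deleting leaves not in $A$. Write $\height(G)$ for the greatest distance from a vertex to the core, so that
\begin{equation}\label{eq:split}
\diam(C(G))\le\diam(G)\le\diam(C(G))+2\height(G).
\end{equation}
The \emph{kernel} $K=K(G)$ is the multigraph obtained from the core by suppressing its degree two vertices outside $A$. Counting degrees gives $t\le e(K)\le3t$.

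As in \cite{AC}, the \emph{simple kernel} $S=S(G)$ retains a few of the suppressed vertices and declares some edges \emph{mutable}.
\begin{itemize}
\item On a loop, retain the first and last internal vertices. The edge between them is mutable.
\item In a class of at least two parallel non-loop edges, retain on each subdivided edge the neighbour of the larger endpoint. The edge from that vertex to the smaller endpoint is mutable.
\item Every other kernel edge, outside such classes, becomes a single mutable edge.
\end{itemize}
Then $S$ is simple and $\diam(S)\le2\diam(K)+2$. The number $a$ of mutable edges satisfies $t/2\le a\le3t$ and $e(S)\le3a$. The graphs with simple kernel $S$ are exactly those obtained from it by subdividing mutable edges and attaching trees.

Let $\bG\in_u\connd$. Obtain $\bH$ from $\bG$ by suppressing all vertices $v\notin V(S)$ with $d_v=2$, and put $m=v(\bH)$. Since $\bH$ is simple,
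\begin{equation}\label{eq:m}
m\ge\max(k,\sqrt t).
\end{equation}
Call all edges of $\bH$ mutable, except the non-mutable edges of $S$. There are at least $e(\bH)/3\ge m/6$ of them. Given $\bH$, the numbers of vertices suppressed on these edges form a uniform composition of $n-m$. The number of ways to recover $\bG$ depends only on $S$ and $V(\bH)$. Hence, given these data, $\bH$ is uniform among the graphs with its degrees and its simple kernel.

Let $L=v(C(\bH))-v(S)$.

\begin{lem}\label{lem:forest}
Conditionally given $S$ and $V(\bH)$, the following hold.
\begin{enumerate}
\item[(a)] $\|L\|_p\lesssim\sqrt{(t+p)m}$ and $\|\height(\bH)\|_p\lesssim\sqrt{pm}$.
\item[(b)] $\E[\height(\bH)]\lesssim t^{-1/8}\sqrt m$.
\item[(c)] If $\Delta\ge12t$, then $\E[L]\lesssim tm/\Delta$ and $\E[\height(\bH)]\lesssim m^{3/4}\Delta^{-1/2}$.
\end{enumerate}
Given $L$ as well, $C(\bH)$ is obtained by subdividing the mutable edges of $S$ according to a uniform composition of $L$.
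\end{lem}

\begin{proof}
We may assume that $M=m-v(S)\ge1$. List the $L$ core vertices outside $S$ in order along the mutable edges, and append the word of Lemma~\ref{lem:code}(b) for the trees attached to the core. The result is a word $W$ of length $M$, with $d_v-\deg_S(v)$ old copies of each $v\in V(S)$ and $d_v-1$ copies of each other vertex of $\bH$. Its first repeat is at position $L+1$. Every letter present is old or occurs at least twice.

This gives a bijection between the possible graphs $\bH$ and the pairs consisting of such a word and a composition of $L$ into $a$ parts. The last assertion of the lemma follows. Moreover, the law of $W$ is the uniform law biased by $w_L=\binom{L+a-1}{a-1}$. Write $\mathbb P_0$ and $\E_0$ for the uniform law.

\emph{The length of the core.} Let $U$ be the time of the first repeat. Since $\E_0[U^j\mid W]=(L+1)^{(j)}/(M+1)^{(j)}$, we can realize the law of $W$ by biasing by $U^{a-1}$. Under the biased law,
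\[
\E[U\mid W]=\frac{L+a}{M+a}\ge\frac LM .
\]
By \eqref{eq:surv}, the hazard rate of $U$ under $\mathbb P_0$ is
\[
\eta(u)=\frac{c_0}{1-u}+\sum_v\frac{c_v(c_v-1)u}{(1-u)(1+(c_v-1)u)}\ge Mu .
\]
Hence $\E_0[U^{j+2}]=(j+2)\E_0[U^{j+1}/\eta(U)]\le\frac{j+2}M\E_0[U^j]$. Iterating gives $\E[U^{2p}]\le((a+2p)/M)^p$, so $\|L\|_p\le\sqrt{(a+2p)M}$ by Jensen's inequality.

If $\Delta\ge12t$, then some letter has multiplicity $c\ge\Delta-6t\ge\Delta/2$, and $\eta(u)\ge c/2$ for $u\ge1/(c-1)$. Splitting $\E_0[U^a]=\int au^{a-1}\mathbb P_0\{U>u\}\,du$ at this point gives
\[
\E_0[U^a]\le\Bigl(\frac1{c-1}+\frac{2a}c\Bigr)\E_0[U^{a-1}].
\]
Thus $\E[L]\lesssim tm/\Delta$.

\emph{The height of the forest.} Condition on the core. The forest word has length $M'=M-L\geq1$; let $\rho\ge1$ be the number of copies of core vertices in it. Condition also on its first letter. The remaining $M'-1$ letters form a uniform word, in which we declare the core vertices old. In terms of the repeats of this word, Lemma~\ref{lem:code}(b) gives
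\begin{equation}\label{eq:ht}
\height(\bH)\le\sum_{j=0}^{M'-1}\frac1{1+R_j}=\sum_{r\ge1}\frac{\tau_r}{r(r+1)} .
\end{equation}

We can form $q$ disjoint pairs of copies, with $q+1\ge M'/3$, such that each pair consists of equal letters or of old letters. The later member of each pair is a repeat, and the square of its time is uniform. For $r\le q$, the squared time of the $r$th repeat is therefore dominated by a $\mathrm{Beta}(r,q+1-r)$ variable, whose $p$th moment is at most $((r+p)/(q+1))^p$. Given the word, the time of this repeat has mean $\tau_r/M'$. By Jensen's inequality,
\begin{equation}\label{eq:tau}
\|\tau_r\|_p\le\sqrt{3(r+p)M'} .
\end{equation}
This is trivial for $r>q$, since $\tau_r\le M'$. Summing in \eqref{eq:ht} completes the proof of (a).

Considering only the $\rho-1$ remaining old copies gives $\E[\tau_r]\le rM'/\rho$. The geometric mean of this bound and \eqref{eq:tau} is $O(r^{3/4}m^{1/4}\sqrt{M'/\rho})$, so
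\begin{equation}\label{eq:htcore}
\E[\height(\bH)\mid C(\bH)]\lesssim m^{1/4}\sqrt{M'/\rho}.
\end{equation}
If $\Delta\ge12t$, then some letter has at least $\Delta/2-1$ remaining copies, so $\E[\tau_r]\le2(r+1)m/\Delta$. The same computation then completes the proof of (c).

For (b) we may assume that $a\ge2$. Under $\mathbb P_0$, suppose the first $j$ letters of $W$ contain no repeat, and let $\rho_j$ be the number of remaining copies that would be a repeat in position $j+1$. Then that position is a repeat with probability $\rho_j/(M-j)$, and $\rho=\rho_L$. It follows that $\mathbb P_0\{L>j\}\ge\E_0[\mathbf 1_{[L=j]}(M'-\rho)/\rho]$. Since $w_{j+1}-w_j=\frac{a-1}{j+1}w_j$,
\[
\E_0[w_L]\ge\sum_{j\ge0}(w_{j+1}-w_j)\,\mathbb P_0\{L>j\}\ge\E_0\Bigl[w_L\,\frac{a-1}{L+1}\,\frac{M'-\rho}\rho\Bigr].
\]
In other words, $\E\bigl[\frac{M'-\rho}{\rho(L+1)}\bigr]\le\frac1{a-1}$. By the Cauchy--Schwarz inequality and (a),
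\[
\E\bigl[\sqrt{M'/\rho}\bigr]\le1+\sqrt{\E[L+1]/(a-1)}\lesssim1+(m/t)^{1/4}.
\]
Together with \eqref{eq:htcore} and \eqref{eq:m}, this proves (b).
\end{proof}

\section{The diameter of the kernel}\label{sec:switch}

The logarithmic bound on the diameter of the kernel in \cite{AC} fails with polynomially small probability. We can afford a larger diameter, but need exponential tails. We obtain them by making many switchings at once.

\begin{prop}\label{prop:kernel}
Let $s\ge1$ and $|A|=1$, and let $\bK=K(\bG)$ for $\bG\in_u\connd$. Then $\|\diam(\bK)\|_p\lesssim s^{1/8}+p$.
\end{prop}

\begin{proof}
Since $e(\bK)\le3s$, it suffices to show that, for large $s$ and integers $r\in[s^{1/8},3s]$,
\begin{equation}\label{eq:ktail}
\p{\diam(\bK)\ge r}\le e^{-r/4000}.
\end{equation}
Label the half-edges at each vertex, and fix a total order on all half-edges. Each graph has the same number of labellings, so we may work with the uniform law on the set $\Omega$ of labelled graphs. The kernel is then a matching of the core half-edges at kernel vertices. We shall define a random modification of each $G\in\Omega$ whose kernel $K$ has diameter at least $r$.

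\emph{Choosing levels.} The balls of radius $\lfloor r/3\rfloor$ about two vertices at distance $r$ in $K$ are disjoint. One of them, centred at $u$ say, therefore induces a subgraph of surplus at most $s/2$. Fix a breadth-first spanning tree of $K$ rooted at $u$, with levels $V_0,V_1,\dots$. At least $s/2$ non-tree edges have both ends at level at least $\lfloor r/3\rfloor$. Call these edges \emph{far}, and orient them arbitrarily.

Let $w_i$ be the number of kernel half-edges at $V_i$, so that $\sum_iw_i\le6s$, and put $Q=s^{15/16}$. Call $i\in[1,r/4]$ \emph{good} if
\[
w_{i+1}\le\tfrac32w_i,\qquad\max(w_{i-1},w_i,w_{i+1})\le Q,\qquad A\cap(V_i\cup V_{i+1})=\varnothing .
\]
The first condition cannot fail for $\lceil3\log(6s)\rceil$ consecutive indices, and the others exclude at most $18s^{1/16}+2$ indices. For large $s$ we can thus fix $J=\lfloor r/(100\log s)\rfloor$ good levels $i_1<\dots<i_J$, any two of which differ by at least $3$. At a good level $i$, the number of half-edges of non-tree edges is
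\[
w_i-|V_i|-|V_{i+1}|\ge w_i-\tfrac13w_i-\tfrac13w_{i+1}\ge\tfrac16w_i .
\]

\emph{Switching.} Independently for each $l\in[J]$, choose a uniform non-tree half-edge $h_l$ at level $i_l$, and let $\bar h_l$ be its partner in $K$. The edges $h_l\bar h_l$ are vertex-disjoint. Also choose a uniform sequence of distinct far edges $g_l\bar g_l$, $l\in[J]$. Form $G'$ by exchanging, for each $l$, the partners \emph{in $G$} of $h_l$ and $g_l$.

Each new edge joins a vertex on the path of $h_l\bar h_l$ to a vertex on the path of $g_l\bar g_l$. By the separation of levels, these vertices are distinct and non-adjacent in $G$. The $2J$ endpoints of the first kind are all different, so $G'$ is simple. In the kernel, the edges $h_l\bar h_l$ and $g_l\bar g_l$ are replaced by $h_l\bar g_l$ and $g_l\bar h_l$, and the spanning tree is untouched. So $G'\in\Omega$, and $G'$ has the same kernel vertices and kernel half-edges as $G$.

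\emph{Reversing.} Record $u$, the set $\{i_1,\dots,i_J\}$, the rank $j_l\le Q$ of each $h_l$ among the kernel half-edges at its level, and the level and rank of each $\bar h_l$. There are at most $3Q$ possibilities for each of the last items.

The record and $G'$ determine $G$ and all the random choices. Indeed, suppose that $V_0,\dots,V_i$ are known, where $i\le r/4$. The record identifies the switched half-edges at $V_i$. The other half-edges there have kept their kernel partners and include those of all tree edges, so they determine $V_{i+1}$. In this way we find every $h_l$ and $\bar h_l$. Then $g_l$ is the partner of $\bar h_l$ in $K(G')$, and we can undo the exchanges.

Any given outcome of the random choices has probability at most $\prod_l(6/w_{i_l})(4/s)\le\prod_l24/(j_ls)$. For each $G$ these probabilities sum to $1$. Summing over $G'$ and the record instead, and dividing by $|\Omega|$, we get
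\[
\p{\diam(\bK)\ge r}\le3s\binom rJ\Bigl(\frac{72Q(1+\log Q)}s\Bigr)^J .
\]
For large $s$ we have $\binom rJ\le(300\log s)^J$, so the right side is at most $3s\cdot s^{-J/20}$. This gives \eqref{eq:ktail}.
\end{proof}

\section{Combining the bounds}\label{sec:combine}

\subsection{Restoring the degree two vertices}

\begin{lem}\label{lem:sub}
Subdivide $a\ge1$ of the edges of a graph $H$ according to a uniform composition of $h$. Given at most $e(H)^2$ sets of at most $j$ edges each, let $X$ be the greatest total length of one of these sets after subdivision. Then
\[
\|X\|_p\lesssim(1+h/a)(j+p+\log e(H)).
\]
In particular, if $H$ is connected, then the diameter after subdivision obeys this bound with $j=\diam(H)$.
\end{lem}

\begin{proof}
The sum $Y$ of $i\le j$ parts of the composition satisfies $\E[(Y)_p]=(h)_p\,i^{(p)}/a^{(p)}\le(h(j+p)/a)^p$. Since $Y^p\le2^p(Y)_p$ when $Y\ge2p$, we get $\|j+Y\|_p\le2(1+h/a)(j+p)$. Apply this with $p+\lceil2\log e(H)\rceil$ in place of $p$, and bound the maximum of the powers by their sum. For the last assertion, take for each pair of edges the set consisting of these edges and a shortest path between them.
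\end{proof}

\begin{prop}\label{prop:all}
Let $\bG\in_u\connd$, and put $Z=\diam(\bG)\sqrt k/n$.
\begin{enumerate}
\item[(a)] $\|Z\|_p\lesssim\sqrt p$ for all $p$.
\item[(b)] If $s\ge1$, then $\E[Z]\lesssim s^{-1/8}$.
\item[(c)] If $s\ge1$ and $\Delta\ge\max(12s,\sqrt k)$, then $\E[Z]\lesssim s\bigl(k^{-1/4}+(\sqrt k/\Delta)^{1/2}\bigr)$.
\item[(d)] If $|A|=N\ge2$, then $\E[\height(\bG)]\lesssim N^{-1/8}n/\sqrt k$.
\end{enumerate}
\end{prop}

We have not optimized the exponents in (b)--(d), since any decay suffices.

\begin{proof}
For (a)--(c), take $|A|=1$ if $s\ge1$, and $|A|=2$ if $s=0$. Then $t=\max(s,1)$, and in both cases $\|\diam(\bK)\|_p\lesssim t^{1/8}+p$. Since $Z\le\sqrt k$, we may assume that $p\le k$. Applying Lemma~\ref{lem:sub} conditionally given $\bH$, we obtain
\begin{equation}\label{eq:Z}
\|Z\|_p\lesssim\Bigl\|\frac{\sqrt k}m\bigl(\diam(\bH)+p+\log m\bigr)\Bigr\|_p\le\Bigl\|\frac{\diam(\bH)+p+\log m}{\sqrt m}\Bigr\|_p .
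\end{equation}
We bound $\diam(\bH)$ by \eqref{eq:split}. By \eqref{eq:m} and Lemma~\ref{lem:forest}, the contribution of $\height(\bH)+p+\log m$ is $O(\sqrt p)$, and it is $O(t^{-1/8})$ when $p=1$.

It remains to treat the core. If $p>t$, use $\diam(C(\bH))\le9t+L$. Since $t<p\le\sqrt{pm}$, Lemma~\ref{lem:forest}(a) shows that this contributes $O(\sqrt p)$. If $p\le t$, then Lemmas~\ref{lem:forest} and~\ref{lem:sub} give, conditionally on $S$ and $V(\bH)$,
\[
\|\diam(C(\bH))\|_p\lesssim\bigl(1+\sqrt{m/t}\bigr)\bigl(\diam(\bK)+p+\log t\bigr).
\]
Dividing by $\sqrt m$, using \eqref{eq:m} and then averaging, we find that
\[
\bigl\|\diam(C(\bH))/\sqrt m\bigr\|_p\lesssim\bigl(\min(k^{-1/2},t^{-1/4})+t^{-1/2}\bigr)\bigl(t^{1/8}+p\bigr).
\]
This is $O(\sqrt p)$ because $p\le\min(k,t)$, and it is $O(t^{-1/8})$ when $p=1$. This proves (a) and (b).

For (c), Lemma~\ref{lem:forest}(c) bounds the conditional mean of $\diam(\bH)$ by $O(s+sm/\Delta+m^{3/4}\Delta^{-1/2})$. Insert this in the first inequality of \eqref{eq:Z} and use $m\ge k$.

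For (d), apply Lemma~\ref{lem:sub} to the paths from the leaves of $\bH$ to its core. This gives $\E[\height(\bG)\mid\bH]\lesssim(n/m)(\height(\bH)+1+\log m)$. Now use Lemma~\ref{lem:forest}(b), \eqref{eq:m} and $t\ge N/2$.
\end{proof}

Theorem~\ref{thm:tail} follows from part (a) by Markov's inequality, with $p$ a small multiple of $x^2$.

\subsection{Bounded surplus and small degrees}

Write $c_v=d_v-1$ and $\sigma^2=\sum_vc_v(c_v-1)$, and let $n_1$ be the number of leaves. The sum $X=\sum_{v:d_v\ge3}(d_v-2)$ equals $n_1+2s-2$. Since $k\le n_1+X$ and $\sigma^2\ge2X$, we have
\begin{equation}\label{eq:sigma}
n_1\ge k/2-s,\qquad k-2\le\sigma^2\le\Delta(n+2s).
\end{equation}

\begin{lem}\label{lem:limit}
Fix $s\ge0$ and $N\ge2$. Consider degree sequences of surplus $s$ along which $k\to\infty$ and $\Delta=o(\sqrt k)$, and let $A$ be a set of $N$ leaves. Then the kernel of $\bG\in_u\connd$, together with its path lengths multiplied by $\sigma/n$, converges in distribution to $\Gamma_{s,N}$.
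\end{lem}

\begin{proof}
By \eqref{eq:sigma}, there are eventually enough leaves, $\Delta=o(\sigma)$, and $\sigma=o(n)$. There are finitely many possible kernels $K$ once the labels outside $A$ are forgotten. Fix one, with $E$ edges and with $V$ unlabelled vertices, of degrees $\gamma_1,\dots,\gamma_V\ge3$. Then
\[
E-1=V+N+s-2,\qquad\sum_i(\gamma_i-2)=N+2s-2 .
\]

Given distinct labels $\mathrm v=(v_1,\dots,v_V)$ with $d_{v_i}\ge\gamma_i$, consider the words with $d_{v_i}-\gamma_i$ old copies of each $v_i$ and $c_v$ copies of each other $v$. They have length $M=n-N-V$, and there are $M!\prod_i(c_{v_i})_{\gamma_i-1}/\prod_vc_v!$ of them. Let $\mathbb P_{\mathrm v}$ be the uniform law on these words, and let $L=\tau_1-1$.

When $K(\bG)$ is isomorphic to $K$, identify the two by a uniformly random isomorphism. Let $\ell=(\ell_e)$ prescribe the number of internal vertices on each edge, in such a way that the subdivided graph is simple. Encoding as in Lemma~\ref{lem:forest}, we see that the probability of $(K,\ell)$ is proportional to
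\begin{equation}\label{eq:weight}
\frac{M!}{|\Aut K|}\sum_{\mathrm v}\Bigl(\prod_{i=1}^V(c_{v_i})_{\gamma_i-1}\Bigr)\,\mathbb P_{\mathrm v}\{L=|\ell|\}.
\end{equation}

Since $\Delta=o(\sigma)$, expanding \eqref{eq:surv} gives $\mathbb P_{\mathrm v}\{\sigma U>x\}\to e^{-x^2/2}$ for each $x\ge0$, uniformly in $\mathrm v$. The function \eqref{eq:surv} is log-concave, so $\sigma U$ has uniformly exponential tails and all its moments converge. As $\E_{\mathrm v}[U^j]=\E_{\mathrm v}[(L+1)^{(j)}]/(M+1)^{(j)}$ and $\sigma=o(n)$, the variable $\sigma L/n$ also converges, with all moments, to the law with density $xe^{-x^2/2}$. Hence, for bounded continuous $\varphi$,
\[
\sum_\ell\varphi(\sigma\ell/n)\,\mathbb P_{\mathrm v}\{L=|\ell|\}=\Bigl(\frac n\sigma\Bigr)^{E-1}\Bigl(\int_{\mathbb R_+^E}\varphi(x)\,|x|e^{-|x|^2/2}\,dx+o(1)\Bigr),
\]
where $|x|=\sum_ex_e$. Simplicity holds whenever all $\ell_e\ge2$, so imposing it changes only the error term.

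Since $M!\sim(n-N)!\,n^{-V}$, the coefficient of this integral in the sum of \eqref{eq:weight} is asymptotic, up to a factor independent of $K$, to $|\Aut K|^{-1}$ times
\[
\sigma^{-V}\sum_{\mathrm v}\prod_i(c_{v_i})_{\gamma_i-1}\le\sigma^{N+2s-2}\prod_i(\Delta/\sigma)^{\gamma_i-3}.
\]
If all $\gamma_i=3$, then the two sides are asymptotically equal, because tuples with a repeated label are negligible. Otherwise the right side is $o(\sigma^{N+2s-2})$. The limiting law is therefore proportional to $\sM_{s,N}$.
\end{proof}

The diameter of a metric graph is continuous in its edge lengths. So, in the setting of the lemma,
\begin{equation}\label{eq:conv}
\frac\sigma n\diam(C(\bG))\longrightarrow\diam(\Gamma_{s,N})\quad\text{in distribution.}
\end{equation}

\begin{proof}[Proof of the limit in Theorem~\ref{thm:trees}\textup{(c)}]
For $\bT_{n,k}$ we have $\sigma^2=k+O(1)$. Along any sequence with $k\to\infty$, \eqref{eq:conv} and Fatou's lemma give
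\[
\liminf\frac{\sqrt k}n\E[\diam(\bT_{n,k})]\ge\E[\diam(\Gamma_{0,N})].
\]
As $N\to\infty$, the right side increases to $\E[\diam(\cT)]=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $s=0$ and the second inequality are contained in Theorem~\ref{thm:trees}. Suppose that $s\ge1$, and let $Z=\diam(\bG)\sqrt k/n$. By Proposition~\ref{prop:all}(b), there is an absolute constant $s_0\geq1$ such that $\E[Z]\le1$ whenever $s>s_0$. By Theorem~\ref{thm:glue}, we can fix $\kappa'\in(1,\kappa)$ with $\E[\diam(\cT_s)]<\kappa'$ for all $1\le s\le s_0$. We claim that, for small enough $\delta$, the hypotheses imply $\E[Z]\le\kappa'$.

Take $\delta<1/s_0$. Then we need only consider $s\le s_0$, under one of the two hypotheses on $\Delta$. If $\Delta\ge\sqrt k/\delta$ and $k\ge1/\delta$, then the claim follows from Proposition~\ref{prop:all}(c) once $\delta$ is small.

Suppose that the claim fails under the hypothesis $\Delta\le\delta\sqrt k$ for arbitrarily small $\delta$. Then, for some fixed $s\le s_0$, there are degree sequences with $\Delta=o(\sqrt k)$ and $\E[Z]>\kappa'$. Let $A$ consist of $N$ leaves. The variables $\diam(C(\bG))\sqrt k/n$ are at most $Z$, so they are uniformly integrable by Proposition~\ref{prop:all}(a). Also $\sqrt k\le(1+o(1))\sigma$ by \eqref{eq:sigma}. Combining \eqref{eq:split}, \eqref{eq:conv}, Proposition~\ref{prop:all}(d) and \eqref{eq:marg}, we obtain
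\[
\limsup\E[Z]\le\E[\diam(\Gamma_{s,N})]+O(N^{-1/8})\le\E[\diam(\cT_s)]+O(N^{-1/8}).
\]
For large $N$ this is less than $\kappa'$, a contradiction. This proves the claim.

Finally, by Theorem~\ref{thm:trees}(c), we can decrease $\delta$ so that $\kappa'n/\sqrt k\le(1-\delta)\E[\diam(\bT_{n,k})]$ whenever $k\ge1/\delta$.
\end{proof}

\end{document}
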